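# A Honda–Tate Theorem for the Ihara–Selberg Zeta Function for Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the poles of the Ihara–Selberg zeta functions of regular graphs. For every integer $q\ge2$, every Weil $q$-number is the reciprocal of a pole for some $(q+1)$-regular Ramanujan graph. This converse to the Riemann hypothesis is the analogue for graphs of the Honda–Tate theorem. We also show that the eigenvalues of $d$-regular graphs are exactly the algebraic integers whose conjugates all lie in $[-d,d]$. Among numbers at least $2\sqrt{d-1}$, we find all second eigenvalues of connected bipartite $d$-regular graphs. The proof first turns a Gaussian eigenfunction on the tree into a finite exact one. It then uses matching polynomials and interlacing to build Ramanujan coverings with prescribed local statistics.

## 1. Introduction

The zeta function of a graph has always been studied on the model of the zeta functions of varieties over finite fields. It is rational, by the theorems of Ihara [15] and Bass [2], to which Foata and Zeilberger [10] gave combinatorial proofs. It has a Riemann hypothesis, and graphs satisfying that hypothesis exist in every degree [14, 19, 20]. Over finite fields there is a further result. Honda [13] and Tate [23] showed that every algebraic integer allowed by the Riemann hypothesis does occur, as a Frobenius eigenvalue of an abelian variety. Our aim is to prove the corresponding theorem for graphs.

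All graphs are finite and loopless, and may have multiple edges. Let $G$ be connected and regular of degree $d=q+1\ge3$, with $c_0$ vertices and $c_1$ edges. The reciprocal of its zeta function is
$$\eta_G(u)=\prod_\gamma(1-u^{|\gamma|}),$$
the product being over the prime reduced cycles. Let $A_G$ be the adjacency matrix and $\chi_G$ its characteristic polynomial. For oriented edges $e,e'$ put $T(e,e')=1$ if $e'$ starts at the end of $e$ and is not the reverse $\bar e$ of $e$, and $T(e,e')=0$ otherwise. The two evaluations of [2, 10] read
$$\eta_G(u)=\det(I-uT)=(1-u^2)^{c_1-c_0}\det(I-uA_G+qu^2I).\tag{1.1}$$

The graph is *Ramanujan* if its eigenvalues other than $\pm d$ lie in $[-2\sqrt q,2\sqrt q]$. Equivalently, the reciprocal zeros of $\eta_G$ other than $\pm1,\pm q$ have modulus $\sqrt q$. They are then *Weil $q$-numbers*, that is, algebraic integers all of whose conjugates have modulus $\sqrt q$. Here $q$ need not be a prime power.

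If $H$ is a covering of $G$, then $\chi_G$ divides $\chi_H$. The roots of the quotient are the *new* eigenvalues.

**Theorem 1.1.** *Let $G$ be a connected $d$-regular graph, $d=q+1\ge3$, and let $2\sqrt q\le r<d$. Let $P\in\mathbf Z[x]$ be monic, with all its roots in $[-r,r]$. Then $G$ has infinitely many connected coverings $H$ such that $P$ divides $\chi_H/\chi_G$ and no new eigenvalue exceeds $r$. If $G$ is bipartite, all the new eigenvalues lie in $[-r,r]$.*

Three classifications follow.

**Corollary 1.2.** *The reciprocal zeros of $\eta_H$, as $H$ runs over the $(q+1)$-regular Ramanujan graphs, are exactly $\pm1$, $\pm q$ and the Weil $q$-numbers. Any finite list of Weil $q$-numbers occurs, with at least any prescribed multiplicities, in infinitely many simple bipartite Ramanujan graphs of degree $q+1$.*

**Corollary 1.3.** *A number is an eigenvalue of a simple $d$-regular graph if and only if it is an algebraic integer whose conjugates all lie in $[-d,d]$.*

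**Corollary 1.4.** *A number $r\in[2\sqrt q,d)$ is the second largest eigenvalue of a connected bipartite $d$-regular graph if and only if it is an algebraic integer whose conjugates all lie in $[-r,r]$. It then occurs as such with arbitrarily large multiplicity.*

In particular, when $q$ is a prime power, the numerator of the zeta function of any smooth projective curve over $\mathbf F_q$ divides $\eta_H$ for some $(q+1)$-regular Ramanujan graph $H$.

Hoffman asked whether every totally real algebraic integer is an eigenvalue of a graph. Estes [9] proved that it is. Bass, Estes and Guralnick [3] obtained regular graphs, and Salez [22] obtained trees. In those theorems the degree is not prescribed and the rest of the spectrum is not controlled. Corollary 1.3 gives the best possible degree. Alon and Wei [1] showed that the limit points of second eigenvalues of $d$-regular graphs fill $[2\sqrt q,d]$; see [7] for several eigenvalues and [16] for related questions on prescribing spectra. Corollary 1.4 identifies the values themselves in the bipartite case. When $P=1$ and $r=2\sqrt q$, Theorem 1.1 follows from the work of Marcus, Spielman and Srivastava [20], extended by Hall, Puder and Sawin [11].

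The proof has two independent halves. Sections 2 to 4 show that local statistics can be imposed on a covering, without any new eigenvalue exceeding $r$, as soon as an associated Markov chain mixes fast enough (Theorem 2.1). We use the interlacing method and the quadrature argument of [11, 20, 21], and the Heilmann–Lieb recursion [12]. The new difficulty is that the expected characteristic polynomial is no longer an average of matching polynomials.

Sections 5 and 6 construct finite local statistics that force a given algebraic integer to be an eigenvalue (Theorem 5.1). We start from the Gaussian waves of Elon [8] and of Csóka, Gerencsér, Harangi and Virág [6]. The use of lattice points to realize an algebraic integer is in the spirit of Lind [18]. Gluing finite graphs from balanced local data is a familiar device [4, 5]. Section 7 joins the two halves.

## 2. Stars and coverings

Throughout, $\theta\in[q^{-1/2},1)$ is defined by $r=q\theta+1/\theta$. For $x\ge r$ we let $u=u(x)$ be the solution of
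$$x=qu+1/u,\qquad 0<u\le 1/(q\theta)\le q^{-1/2}.$$

Let $\Theta$ be a finite set of *types*, with an involution $t\mapsto\bar t$. A *star* is an element $s=(s_1,\dots,s_d)$ of $\Theta^d$. A *star law* is a probability measure $\omega$ on $\Theta^d$ that has rational values, is invariant under permutations of the coordinates, and has a marginal $\pi$ satisfying $\pi(t)=\pi(\bar t)>0$. Its *transition matrix* is
$$K(t,t')=\omega(s_2=t'\mid s_1=\bar t\,).$$
It has stationary law $\pi$. We call $\omega$ *tame* if the following two conditions hold.

(i) On the functions of $\pi$-mean zero, every eigenvalue of $K$ has modulus at most $\theta$.

(ii) If $Kg=\pm\theta g$, then $g(s_1)+\dots+g(s_d)$ is a function of $s_1$ alone on the support of $\omega$.

For each vertex $v$ of $G$, number the set $E_v$ of oriented edges leaving $v$. A star then assigns a type $s_e$ to each $e\in E_v$. Let $N$ be such that all the $N\omega(s)$ are integers. Above $v$ place $N$ vertices, divided into *blocks*: for each $s$ in the support of $\omega$, a block of $N\omega(s)$ vertices carrying the star $s$.

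For $e\in E_v$, the *class* $V(e,t)$ consists of the vertices above $v$ with $s_e=t$. The opposite classes $V(e,t)$ and $V(\bar e,\bar t)$ have the same size $N\pi(t)$. Join each pair of opposite classes by a bijection. The result is an $N$-sheeted covering $H$ of $G$, called a *realization* of $\omega$.

**Theorem 2.1.** *If $\omega$ is tame, then for all large $N$ as above some realization has no new eigenvalue greater than $r$.*

Choose the bijections independently and uniformly, and let $A_0$ be the expectation of $A_H$. Let $\mathcal S$ be the space of functions that are constant on blocks. Then $A_0$ preserves $\mathcal S$ and vanishes on $\mathcal S^\perp$.

For each class, choose an orthonormal basis of the functions in $\mathcal S$ that are supported on the class and have sum zero. Let $w_1,\dots,w_k$ be the combined list of these vectors. In the basis of $\mathcal S$ formed by the normalized indicators of the blocks, $A_0$ does not depend on $N$, and we choose the $w_i$ not to depend on it either. Define on $\mathcal S$ the symmetric operator
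$$\Delta(x)=xI-A_0-u\sum_{i=1}^k w_iw_i^{\mathsf T}.$$
The next statement relates $\Delta(x)$ to $T\otimes K$, much as (1.1) relates $A_G$ to $T$.

**(2.2)** *Let $\omega$ be tame, $x\ge r$ and $\Delta(x)F=0$. Then $F$ is constant on each class. If $x>r$, it is constant on each fibre.*

*Proof.* Let $F_e(t)$ be the mean of $F$ on $V(e,t)$, and put
$$\psi(e,t)=F_{\bar e}(\bar t)-uF_e(t).$$
On the block $(v,s)$, the functions $A_0F$ and $\sum w_iw_i^{\mathsf T}F$ take the values $\sum_{e\in E_v}F_{\bar e}(\bar s_e)$ and $\sum_{e\in E_v}(F(v,s)-F_e(s_e))$. Since $x-du=1/u-u$, the equation $\Delta(x)F=0$ says that
$$(1/u-u)\,F(v,s)=\sum_{e\in E_v}\psi(e,s_e).\tag{2.3}$$
Average (2.3) over $V(e,t)$, and use the identity $(1-u^2)F_e(t)=\psi(\bar e,\bar t)+u\psi(e,t)$. This gives
$$\psi(\bar e,\bar t)=u\sum_{e'\in E_v\setminus\{e\}}\ \sum_{t'}K(\bar t,t')\,\psi(e',t'),$$
that is, $(T\otimes K)\psi=u^{-1}\psi$.

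Write $\psi=\psi_0+\psi_1$, where $\psi_0$ does not depend on $t$ and $\psi_1(e,\cdot)$ has mean zero. Both parts satisfy the same equation. By (i), the spectral radius of $T\otimes K$ on functions of the second kind is at most $q\theta$. If $x>r$, then $1/u>q\theta$. Hence $\psi_1=0$, and (2.3) shows that $F$ depends only on $v$.

Now let $x=r$. By (1.1), the eigenvalues of $T$ of modulus $q$ are $q$ and, when $G$ is bipartite, $-q$. They are simple. Their eigenvectors are the constant function and the sign given by the side of the origin of $e$. Therefore $\psi_1$ is a sum of at most two terms $\varepsilon(v)g(t)$, where $v$ is the origin of $e$ and $Kg=\pm\theta g$. By (ii) and (2.3), $F(v,s)$ is determined by $v$ and any one of the $s_e$. ∎

Let $\mathcal S_0$ be the span of the kernels of all the $\Delta(x)$, $x\ge r$. Let $\mathcal S_1$ be its orthogonal complement in $\mathcal S$. A function $F$ that is constant on classes is orthogonal to every $w_i$, and satisfies $A_HF=A_0F$ for every realization $H$. So (2.2) has the following consequences.

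**(2.4)** *The space $\mathcal S_0$ is invariant under $A_0$ and under every $A_H$, and these operators agree on it. Their common characteristic polynomial $\chi_0$ on $\mathcal S_0$ divides every $\chi_H$. The eigenvectors in $\mathcal S_0$ with eigenvalue greater than $r$ are lifted from $G$. The $w_i$ lie in $\mathcal S_1$, and $\det\Delta(x)|_{\mathcal S_1}>0$ for all $x\ge r$.*

For the last assertion, the determinant does not vanish for $x\ge r$, and it is positive for large $x$.

## 3. The matching polynomial approach

**Proposition 3.1.** *If $\omega$ is tame and $N$ is large, then $\mathbf E\,\chi_H(x)/\chi_0(x)>0$ for all $x\ge r$.*

This is clear for $x>d$, because no $\chi_H$ has a root there. In this section $x$ lies in the compact interval $[r,d]$, and all estimates are uniform in $x$.

### 3.1. Introducing signs

Extend the normalized indicator of each block to an orthonormal basis of the functions on that block. Call the added vectors *ordinary vertices*. They form a basis of $\mathcal S^\perp$.

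The functions of sum zero on a class have an orthonormal basis made of the ordinary vertices in that class and the $w_i$ belonging to it. Call these basis vectors the *stubs* of the class. Each ordinary vertex supplies $d$ stubs, one for each class containing it. The $w_i$ are the *special* stubs.

Consider a pair of opposite classes, of size $n$. Let $B$ and $B'$ be the matrices whose columns are their stubs. The bijection between the classes contributes
$$B'UB^{\mathsf T}+BU^{\mathsf T}B'^{\mathsf T}$$
to $A_H-A_0$. Up to a fixed orthogonal factor, $U$ is a uniform element of the symmetric group in its standard representation, of dimension $n-1$.

By the Cauchy–Binet formula, $\chi_H$ is a linear combination of products of two minors of $U$, with coefficients that do not depend on $U$. The exterior powers of the standard representation are absolutely irreducible and pairwise inequivalent. By Schur orthogonality, a product of two different minors has mean $0$, and the square of a minor of order $j$ has mean $\binom{n-1}{j}^{-1}$. The same is true when $U$ is a uniform signed permutation matrix. We may therefore make this replacement in every pair of classes without changing $\mathbf E\chi_H$. This is the argument of [11, 21].

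After the replacement, the random data are a uniform *pairing* $\kappa$ of the stubs of opposite classes and an independent sign for each pair. For a symmetric matrix $X$ and vectors $w,w'$, a determinant of order two shows that
$$\tfrac12\sum_\pm\det\bigl(X\pm(ww'^{\mathsf T}+w'w^{\mathsf T})\bigr)
=(1-\partial_z\partial_{z'})\det\bigl(X+zww^{\mathsf T}+z'w'w'^{\mathsf T}\bigr)\Big|_{z=z'=0}.$$
Give each stub $h$ a variable $z_h$, and put
$$D(z)=\det\Bigl(xI-A_0+\sum_{i}z_iw_iw_i^{\mathsf T}\Bigr)\Big|_{\mathcal S_1}=\sum_{I\subset\{1,\dots,k\}}D_I\prod_{i\in I}z_i .$$
The coefficients $D_I$ are polynomials in $x$ that do not depend on $N$. Averaging over the signs gives $\mathbf E\chi_H/\chi_0=\mathbf E_\kappa\,p_\kappa$, where
$$p_\kappa=\prod_{\{h,h'\}\in\kappa}(1-\partial_{z_h}\partial_{z_{h'}})\ \Bigl[D(z)\prod_{y\ \rm ordinary}\Bigl(x+\sum_{h\ {\rm at}\ y}z_h\Bigr)\Bigr]_{z=0}.\tag{3.2}$$

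### 3.2. Matching polynomials

For a graph $\Gamma$ on $j$ vertices let $\mu(\Gamma)=\sum_M(-1)^{|M|}x^{j-2|M|}$, summed over the matchings $M$. Put $u_0=0$ and $u_{L+1}=1/(x-qu_L)$. The $u_L$ increase to $u$, and by Dini's theorem they do so uniformly on $[r,d]$.

**(3.3)** *Let $\Gamma$ have all degrees at most $d$.*

(a) *We have $\mu(\Gamma)>0$, and $\mu(\Gamma-y)/\mu(\Gamma)\le u$ if $y$ has degree at most $q$.*

(b) *Suppose that the ball of radius $L$ around $y$ is a tree in which every vertex at distance less than $L$ from $y$ has $q$ children. Then $\mu(\Gamma-y)/\mu(\Gamma)\ge u_L$.*

(c) *Deleting an edge multiplies $\mu(\Gamma)$ by a factor between $1$ and $2$.*

*Proof.* We have
$$\frac{\mu(\Gamma)}{\mu(\Gamma-y)}=x-\sum_{\text{edges }yy'}\frac{\mu(\Gamma-y-y')}{\mu(\Gamma-y)}.$$
Each $y'$ has degree at most $q$ in $\Gamma-y$. Since $x-qu=1/u$ and $x-du>0$, induction gives (a) and (b). If $\Gamma'$ is obtained by deleting an edge $yy'$, then $\mu(\Gamma)=\mu(\Gamma')-\mu(\Gamma'-y-y')$. By (a), the last term lies between $0$ and $u^2\mu(\Gamma')\le\mu(\Gamma')/2$. This gives (c). ∎

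Let $\Gamma_\kappa$ be the graph on the ordinary vertices formed by the pairs of $\kappa$ that contain no special stub. Expand (3.2) according to the set $I$ of special stubs that are differentiated. The contribution of $I$ is either $0$ or $\pm D_I\,\mu(\Gamma_\kappa-Y_I)$, where $Y_I$ is the set of ordinary vertices paired with the stubs in $I$. These vertices have degree at most $q$ in $\Gamma_\kappa$. Hence (3.3a) gives
$$|p_\kappa|\le C\,\mu(\Gamma_\kappa),\tag{3.4}$$
with $C$ independent of $\kappa$ and $N$.

### 3.3. Good and bad pairings

Fix $L$. Explore $\kappa$ one pair at a time, starting from all the special stubs and continuing to depth $L+1$. Call $\kappa$ *good* if every step reaches an ordinary vertex not seen before, and *bad* otherwise.

In a good pairing, the special stubs lead to ordinary vertices $y_1,\dots,y_k$. The balls of radius $L$ around these vertices in $\Gamma_\kappa$ are disjoint trees as in (3.3b). Therefore
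$$\frac{p_\kappa}{\mu(\Gamma_\kappa)}=\sum_I(-1)^{|I|}D_I\,\frac{\mu(\Gamma_\kappa-Y_I)}{\mu(\Gamma_\kappa)},
\qquad u_L^{|I|}\le\frac{\mu(\Gamma_\kappa-Y_I)}{\mu(\Gamma_\kappa)}\le u^{|I|}.$$
As $L\to\infty$, the sum tends uniformly to
$$D(-u,\dots,-u)=\det\Delta(x)|_{\mathcal S_1},$$
which is positive on $[r,d]$ by (2.4). So we can fix $L$ and $\delta>0$, independent of $N$, such that
$$p_\kappa\ge\delta\,\mu(\Gamma_\kappa)\quad\text{for every good }\kappa.\tag{3.5}$$

Now give each pairing a probability proportional to $\mu(\Gamma_\kappa)$. Condition on the pairs already exposed, and let $h$ be the next stub to be explored. Let $h'$ and $h''$ be unexposed stubs of the opposite class. Exchanging $h'$ with $h''$ is a bijection from the pairings containing $\{h,h'\}$ to those containing $\{h,h''\}$. It deletes at most two edges of $\Gamma_\kappa$ and adds at most two. By (3.3c), it changes the weight by a factor between $1/4$ and $4$.

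Each class has a number of stubs proportional to $N$, up to a bounded error. So each given $h'$ has conditional probability $O(1/N)$ of being paired with $h$. The exploration has a bounded number of steps, and at each step only a bounded number of choices make $\kappa$ bad. Thus the bad pairings have total probability $O(1/N)$.

With (3.4) and (3.5) this yields
$$\mathbf E_\kappa\,p_\kappa\ge\bigl(\delta-O(1/N)\bigr)\,\mathbf E_\kappa\,\mu(\Gamma_\kappa)>0,$$
which proves Proposition 3.1. ∎

## 4. Interlacing

A *random swap* is a random permutation matrix that equals a fixed transposition with some probability, and the identity otherwise. We need three facts, the first two from [21, §3] and the third from [20, §4].

**(4.1)** *A uniform random permutation is a product of independent random swaps.*

**(4.2)** *If $X_1,X_2$ are real symmetric matrices and $S$ is a product of independent random swaps, then $\mathbf E\det(xI-SX_1S^{\mathsf T}-X_2)$ has only real roots.*

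**(4.3)** *Let $f_0,f_1$ be monic polynomials of the same degree, all of whose convex combinations have only real roots. For each such combination $f$, the largest root of one of $f_0,f_1$ is at most that of $f$.*

*Proof of Theorem 2.1.* Consider the space of functions on the half-edges $(y,e)$, where $y$ is a vertex above the origin of $e$. A realization is an involution $J$ of the half-edges. By (4.1), the random realization is $J=SJ_0S^{\mathsf T}$. Here $J_0$ is a fixed realization, and $S$ is a product of independent random swaps, each acting inside one set $V(e,t)\times\{e\}$.

Define an isometry by $(\iota f)(y,e)=f(y)/\sqrt d$, and put $Q=I-\iota\iota^{\mathsf T}$. Then $A_H=d\,\iota^{\mathsf T}J\iota$, so that
$$\chi_H(x)=\lim_{z\to\infty}z^{-\operatorname{rank}Q}\det(xI-dJ+zQ).$$
By (4.2) and passage to the limit, $\mathbf E\chi_H$ has only real roots, whatever probabilities are given to the swaps. The same is true of $\mathbf E\chi_H/\chi_0$.

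Fix the swaps one after another, using (4.3) each time. We reach a realization for which the largest root of $\chi_H/\chi_0$ is at most that of the original expectation. By Proposition 3.1 this root is less than $r$. By (2.4), the eigenvalues of $H$ greater than $r$ are therefore all lifted from $G$. ∎

## 5. Stars with algebraic labels

Let $\lambda$ be an algebraic integer whose conjugates $\lambda_1,\dots,\lambda_n$ lie in $[-r,r]$, and put $\mathcal O=\mathbf Z[\lambda]$.

**Theorem 5.1.** *There are a tame star law $\omega$ and maps $a,b:\Theta\to\mathcal O$, not identically zero, such that $a(\bar t)=b(t)$ and, on the support of $\omega$,*
$$a(s_1)=\dots=a(s_d),\qquad b(s_1)+\dots+b(s_d)=\lambda\,a(s_1).\tag{5.2}$$

The law is constructed in this section. Its tameness is proved in the next.

### 5.1. Lattice stars

For $t=(a,b)\in\mathcal O^2$ put $\bar t=(b,a)$. A *lattice star* is a tuple $s=((a,b_1),\dots,(a,b_d))$ with $\sum b_i=\lambda a$. Its *boundary* is the function
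$$\partial s=\sum_i(\mathbf 1_{s_i}-\mathbf 1_{\bar s_i})$$
on $\mathcal O^2$.

**(5.3)** *The boundaries span over $\mathbf Q$ all finitely supported antisymmetric functions $\mathcal O^2\to\mathbf Q$.*

*Proof.* By duality, it is enough to show that an antisymmetric $\varphi:\mathcal O^2\to\mathbf Q$ vanishes if $\sum_i\varphi(a,b_i)=0$ for every lattice star.

Since $d\ge3$, we can compare two stars beginning with $b,b'$ and with $b+b',0$, and agreeing elsewhere. This gives
$$\varphi(a,b)+\varphi(a,b')=\varphi(a,b+b')+\varphi(a,0).$$
So $\varphi$ is affine in each variable. We may write $\varphi(a,b)=\beta(a,b)+\ell(a)-\ell(b)$, with $\beta$ biadditive and antisymmetric and $\ell$ additive.

The hypothesis becomes $\beta(a,\lambda a)+\ell((d-\lambda)a)=0$. Replacing $a$ by $-a$ shows that both terms vanish. As $\lambda\ne d$, we get $\ell=0$. Polarizing $\beta(a,\lambda a)=0$ gives $\beta(a,\lambda b)=\beta(\lambda a,b)$, whence $\beta(a,b)=\beta(1,ab)$. Thus $\beta$ is both symmetric and antisymmetric, and $\beta=0$. ∎

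Identify $\mathcal O$ with $\mathbf Z^n\subset\mathbf R^n$. On $\mathbf R^{2n}$ define the linear map
$$M(a,b)=\bigl(b,\ (\lambda b-a)/q\bigr).$$
Its eigenvalues are the roots of the polynomials $q\zeta^2-\lambda_j\zeta+1$. They have modulus at most $\theta$, and the Jordan blocks have size at most $2$. Fix a norm for which $\|M\|=\rho<1$. We have
$$\|M^m\|\le Cm\,\theta^m\qquad(m\ge1).\tag{5.4}$$

A *plug* for $t=(a,b)\in\mathcal O^2$ is a finite tree of lattice stars, built as follows. Choose $c_1,\dots,c_q\in\mathcal O$ with sum $\lambda a-b$, each within bounded distance of $(\lambda a-b)/q$. The root has half-edges $t,(a,c_1),\dots,(a,c_q)$, and $(a,c_i)=M\bar t+O(1)$. The half-edge $t$ is left free.

Each half-edge $(a,c_i)$ is left free if it lies in a fixed ball. Otherwise it is joined to the half-edge $(c_i,a)$ of a new star, built by the same rule, and so on. If the ball is large enough, the norms decrease geometrically outside it, and the process stops.

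Call *core* the finite set of pairs that lie in the ball or whose reverse does. A plug for $t$ has depth $O(\log(2+\|t\|))$ and labels of size $O(1+\|t\|)$. All its free half-edges other than $t$ lie in the core.

### 5.2. Gaussian stars

Work in the coordinates of $\mathbf R^n$ that diagonalize $\lambda$, independently in each coordinate $j$. Take $a$ standard Gaussian, and put $b_i=(\lambda_j/d)\,a+\xi_i$. Here $(\xi_1,\dots,\xi_d)$ is independent of $a$. It is a centred exchangeable Gaussian vector with sum zero, each entry having variance $1-\lambda_j^2/d^2>0$.

The resulting random star satisfies $\sum b_i=\lambda a$, and $(a,b_1,\dots,b_{d-1})$ is nondegenerate. The pairs $s_1$ and $\bar s_1$ have the same law, of covariance $\Sigma$, say. Given $s_1=\bar t$, the pair $s_2$ is $Mt$ plus a centred Gaussian noise. The noise acts on the second component only, and is nondegenerate there because $d\ge3$. Call this transition $t\mapsto s_2$ the *Gaussian chain*. It preserves the law $N(0,\Sigma)$.

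Multiply all labels by a large parameter $R$, and evaluate densities at lattice points. We obtain:

- the density $\gamma(s)$ of $(a,b_1,\dots,b_{d-1})$, which is invariant under permutations of the half-edges;
- the density $p(t)=p(\bar t)$ of $s_1$;
- a kernel $\widetilde K$ on $\mathcal O^2$, where $\widetilde K(t,t')$ is the conditional density of the second component of $t'$ if the first component of $t'$ equals the second of $t$, and is $0$ otherwise.

From now on $c,C>0$ denote constants independent of $R$, which may change from line to line.

By Poisson summation, a Gaussian density of covariance $R^2S$ has sum $1+O(e^{-cR^2})$ over the integer lattice, uniformly in its mean. Applied to conditional densities, this gives the following.

**(5.5)** *Summing a joint Gaussian density, scaled by $R$, over some of its lattice variables gives the marginal density times $1+O(e^{-cR^2})$, uniformly in the other variables.*

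### 5.3. Construction of the law

Let $\mathcal B$ be the set of $t\in\mathcal O^2$ with $\|t\|,\|\bar t\|\le R^{3/2}$. Its elements are the *public* types. We build a measure invariant under permutations of the half-edges, in three steps.

*Step 1.* Give each lattice star with all its half-edges in $\mathcal B$ a rational weight between $(1-2e^{-R})\gamma(s)$ and $(1-e^{-R})\gamma(s)$, invariantly under permutations. Let $\nu_1$ be the marginal of this measure. Choose rational numbers $\nu(t)=\nu(\bar t)$ between $p(t)$ and $(1+e^{-R})p(t)$. By (5.5) and the Gaussian tail bound,
$$\nu_1(t)<\nu(t),\qquad\sum_{t\in\mathcal B}\bigl(\nu(t)-\nu_1(t)\bigr)\le e^{-cR}.$$

*Step 2.* Take one plug for each $t\in\mathcal B$. Its free half-edges keep their public types. Each joined half-edge receives a new *private* type, used nowhere else. A private type remembers its two labels $a,b$, and its reverse is the type of the half-edge to which it is joined.

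Give each star of the plug the mass $d(\nu(t)-\nu_1(t))$, spread evenly over the orderings of its half-edges. Each half-edge of the plug then adds $\nu(t)-\nu_1(t)$ to the marginal of its type.

A plug has at most $R^C$ stars, so the total mass added is at most $e^{-cR}$. Private types now have the same mass as their reverses. A public type $t$ has mass $\nu(t)$, plus, if it lies in the core, an excess of at most $e^{-cR}$.

*Step 3.* The remaining imbalance between $t$ and $\bar t$ is a rational antisymmetric function on the core, of size at most $e^{-cR}$. The core is a finite set independent of $R$. By (5.3), the imbalance is cancelled by changing the weights of a fixed finite set of lattice stars by rational amounts $O(e^{-cR})$. The change can be symmetrized, since $\partial s$ does not depend on the order of the half-edges. These stars had weight at least $cR^{-nd}$, so their weights remain positive.

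Divide by the total mass, which is $1+O(e^{-cR})$. We obtain a star law $\omega$ that satisfies (5.2), and
$$\|\omega-\gamma\|_{\ell^1}\le e^{-cR}.\tag{5.6}$$

## 6. The spectrum of the transition matrix

We show that $\omega$ is tame when $R$ is large. Let $\mathcal L$ be the space of complex functions on $\Theta$ spanned by $1$ and the linear forms in $(a(t),b(t))$.

By (5.2) and symmetry, the conditional mean of the labels of $s_2$, given $s_1=\bar t$, is exactly $M(a(t),b(t))$. Hence $K$ preserves the linear forms, and its eigenvalues on them are eigenvalues of $M$. These forms have mean zero, since $\mathbf Ea=\mathbf Eb$ and $d\,\mathbf Eb=\lambda\,\mathbf Ea$. By (5.2) they also have the property required in (ii).

The adjoint of $K$ in $\ell^2(\pi)$ is its conjugate by the reversal $t\mapsto\bar t$. The reversal preserves $\mathcal L$, so $K$ preserves $\mathcal L^\perp$. Tameness, and with it Theorem 5.1, thus follows from the next proposition.

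**Proposition 6.1.** *For large $R$, every eigenvalue of $K$ on $\mathcal L^\perp$ has modulus less than $\theta$.*

*Proof.* Suppose that, for arbitrarily large $R$, there is a nonzero $g\in\mathcal L^\perp$ with $Kg=\zeta g$ and $\theta\le|\zeta|\le1$.

From a private type, the chain moves along a plug without backtracking, and reaches a free half-edge of that plug within $O(\log R)$ steps. Since $|\zeta|\ge\theta$, the value of $|g|$ at a private type is at most $R^C$ times its maximum on those free half-edges. In particular $g$ is not zero on $\mathcal B$.

Put $\Phi(t)=e^{\|t\|/R}$, normalize $g$ so that $\max_{\mathcal B}|g|/\Phi=1$, and set $g=0$ on $\mathcal O^2\setminus\mathcal B$. Then on all types
$$|g|\le e^{CR^{1/2}}.\tag{6.2}$$
Since $\|M\|=\rho$, we also have
$$\widetilde K\Phi\le C\Phi^{\rho}.\tag{6.3}$$

*One step of the chain.* We claim that, uniformly on $\mathcal O^2$ as $R\to\infty$,
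$$|\zeta g-\widetilde Kg|\le o(1)\,\Phi.\tag{6.4}$$

If $\|t\|\le R^{5/4}$, then $t\in\mathcal B$ and $p(t)\ge e^{-CR^{1/2}}$. By (5.5) and (5.6), the rows $K(t,\cdot)$ and $\widetilde K(t,\cdot)$ differ by at most $e^{-cR}$ in $\ell^1$. So (6.4) follows from (6.2).

If $\|t\|>R^{5/4}$, then $\Phi(t)\ge e^{R^{1/4}}$, and (6.3) gives $|\widetilde Kg(t)|=o(\Phi(t))$. It remains to bound $\zeta g(t)=Kg(t)$ when $t\in\mathcal B$. The stars containing $\bar t$ are those of Step 1 and the root of the plug for $\bar t$.

Before normalization, the mass of $\bar t$ is at least $p(t)$. So by (5.5), the stars of Step 1 contribute at most $2\widetilde K\Phi(t)$ to $|Kg(t)|$. From the root of the plug, the chain can leave the plug only through the core, where $|g|\le C$. The root therefore contributes at most $R^C$. Both contributions are $o(\Phi(t))$, and (6.4) is proved.

By (6.3) we may iterate (6.4). For each fixed $m$,
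$$|\zeta^mg-\widetilde K^mg|\le o(1)\,\Phi.\tag{6.5}$$

*Several steps of the chain.* Take $m\ge2$ so large that $\varepsilon=\|M^m\|$ is small; in particular $\varepsilon\le1/2$. The constants $C$ below do not depend on $m$. Let $f(y;h,S)$ denote the Gaussian density with mean $h$ and covariance $S$. After $m$ steps, the Gaussian chain has covariance $\Sigma_m=\Sigma-M^m\Sigma(M^m)^{\mathsf T}$. By (5.5),
$$\widetilde K^m(t,t')=(1+o(1))\,R^{-2n}f(t'/R;\,h,\Sigma_m),\qquad h=M^mt/R,$$
uniformly in $t$ and $t'$.

We have $\|\Sigma_m-\Sigma\|\le C\varepsilon^2$. By Taylor's formula, the difference
$$f(y;h,\Sigma_m)-f(y;0,\Sigma)\bigl(1+\langle h,\Sigma^{-1}y\rangle\bigr)$$
is bounded in modulus by $C(\varepsilon^2+\|h\|^2)$ times an average, over $0\le\tau\le1$, of $e^{-c\|y-\tau h\|^2}$. Multiply by $R^{-2n}e^{\|y\|}$ and sum over $y\in R^{-1}\mathbf Z^{2n}$. Since $\|h\|\le\varepsilon\|t\|/R$, the result is at most
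$$C(\varepsilon^2+\|h\|^2)\,e^{\|h\|}\le C\varepsilon^2\,\Phi(t).$$

The main term of the expansion contributes
$$\sum_{t'\in\mathcal O^2}p(t')\bigl(1+\langle h,\Sigma^{-1}t'/R\rangle\bigr)\,g(t')$$
to $\widetilde K^mg(t)$. The same sum taken over $\Theta$, with $\pi$ in place of $p$, is zero because $g\in\mathcal L^\perp$. By (5.5), (5.6) and (6.2), the two sums differ by $o(1+\|h\|)$. We conclude that
$$|\widetilde K^mg|\le\bigl(C\varepsilon^2+o(1)\bigr)\Phi.$$

Use (6.5) at a point where $|g|=\Phi$, and let $R\to\infty$. By (5.4),
$$\theta^m\le C\|M^m\|^2\le Cm^2\theta^{2m}.$$
This is false for large $m$, since $\theta<1$. ∎

## 7. The zeros of $\eta$

*Proof of Theorem 1.1.* We may assume that $P$ is not constant. Suppose first that it is irreducible, with a root $\lambda$. Take the star law of Theorem 5.1. By Theorem 2.1, it has realizations $H$ with arbitrarily many sheets and no new eigenvalue greater than $r$. They are connected, because $d$ is not a new eigenvalue.

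Label each vertex of $H$ by the common value $a(s_i)$ of its star. Its neighbour along $e$ has label $a(\bar s_e)=b(s_e)$. By (5.2), each real embedding of $\mathcal O$ turns this labelling into a nonzero eigenfunction, whose eigenvalue is the corresponding conjugate of $\lambda$. The labels have mean zero on every fibre, so these eigenvalues are new. Thus $P$ divides $\chi_H/\chi_G$.

For a general $P$, build a tower of such coverings, one for each irreducible factor counted with multiplicity. If $G$ is bipartite, so is $H$, and the new eigenvalues are symmetric about $0$. ∎

*Proof of the corollaries.* The conjugates of an eigenvalue are eigenvalues of the same graph. An eigenvalue different from $\pm d$ has no conjugate equal to $\pm d$. With (1.1), these remarks show that the conditions in all three corollaries are necessary.

For sufficiency take $G=K_{d,d}$. Its eigenvalues are $0$ and $\pm d$, and its coverings are simple and bipartite. The numbers $\pm1,\pm q$ are reciprocal zeros of $\eta_G$.

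If $\alpha$ is a Weil $q$-number, then $\lambda=\alpha+q/\alpha=\alpha+\bar\alpha$ is an algebraic integer with all its conjugates in $[-2\sqrt q,2\sqrt q]$. Also $1-\lambda u+qu^2$ vanishes at $u=1/\alpha$. Corollary 1.2 follows from Theorem 1.1 with $r=2\sqrt q$, taking for $P$ a product of powers of the minimal polynomials of such numbers $\lambda$.

For Corollary 1.3, given $\lambda\ne\pm d$, choose $r<d$ so that $[-r,r]$ contains its conjugates. For Corollary 1.4, take for $P$ a power of the minimal polynomial of $r$. ∎

Two questions remain open. For a nonbipartite $G$, our method bounds the new eigenvalues only from above, so we do not know whether the graphs in Corollary 1.2 can be taken nonbipartite. We have also not treated irregular graphs. For these one would like to know, first of all, which numbers occur as the smallest positive zero of $\eta$; see [17] for recent work in that direction.
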